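\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Tr}{\operatorname{Tr}}

\title[A short proof of a complementary McCarthy inequality]
{A short proof of Audenaert's complementary McCarthy trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Audenaert conjectured sharp bounds for \(\Tr(A+B)^q-\Tr A^q-\Tr B^q\) in terms of \(\Tr(A^{1/2}BA^{1/2})^{q/2}\). They were recently proved by Li and Zhou and by Zhang, in both cases with unrelated arguments for negative and positive exponents. We give one short argument for all \(q<0\) and all \(q\ge2\). We optimize over the pairs for which \(AB\) has a prescribed spectrum, and we compare two spectral projections to show that an optimal pair has \(A=B\). Only the spectral theorem, a first derivative and scalar convexity are needed. The method also gives the equality case for positive definite matrices, and it extends the inequality to every function with a convex derivative.
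\end{abstract}

\maketitle

\section{Introduction}

McCarthy \cite{McCarthy} showed that \(A\mapsto\Tr A^q\) is superadditive on positive matrices when \(q\ge1\), and subadditive when \(0<q\le1\). Audenaert \cite{Audenaert2012} proposed to measure the failure of additivity by a term that depends only on the eigenvalues of \(AB\). Depending on \(q\), his estimate is either the upper bound
\begin{equation}\label{eq:upper}
 \Tr(A+B)^q\le\Tr A^q+\Tr B^q+(2^q-2)\Tr(A^{1/2}BA^{1/2})^{q/2}
\end{equation}
or the lower bound
\begin{equation}\label{eq:lower}
 \Tr(A+B)^q\ge\Tr A^q+\Tr B^q+(2^q-2)\Tr(A^{1/2}BA^{1/2})^{q/2}.
\end{equation}
From the Golden--Thompson and Araki--Lieb--Thirring inequalities he obtained \eqref{eq:upper} for \(q\le-2\) and \(1\le q\le2\), and \eqref{eq:lower} for \(0<q\le1\) and \(2\le q\le3\). He conjectured the cases \(-2<q<0\) and \(q>3\); see also \cite[Section~3]{AK}.

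Two solutions have appeared. Li and Zhou \cite{LZ} treat \(q<0\) with operator means and the Ando--Hiai log-majorization. For \(q>3\) they estimate the Hessian of \(\Tr|Y|^3\), transfer the estimate to \(x^q\) by spline approximation, and integrate along a segment of block matrices. For \(2\le q\le3\) they quote Audenaert. Zhang \cite[Theorem~1.2]{Zhang} also uses means and log-majorization for \(q<0\), and he deduces the case \(q>0\) from Hein\"avaara's theorem on tracial joint spectral measures \cite{Heinavaara}. In related work, Kumar and Meka \cite{KM} derive Clarkson--McCarthy type inequalities from an estimate for the function \(x_+^3\).

We reprove the main theorem of \cite{LZ} without any of these tools.

\begin{theorem}\label{thm:main}
The following hold for complex matrices \(A,B\) of the same order.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item The upper bound \eqref{eq:upper} is valid whenever \(q<0\) and \(A,B\) are positive definite.
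 \item The lower bound \eqref{eq:lower} is valid whenever \(q\ge2\) and \(A,B\) are positive semidefinite.
\end{enumerate}
\end{theorem}

The common argument is in Section~\ref{sec:key}. Each part then needs only a growth estimate, given in Section~\ref{sec:negative} for (i) and in Section~\ref{sec:positive} for (ii). The later sections are not used in the proof.

The substitution
\[
 (A,B)\longmapsto\bigl(TAT^*,\,(T^*)^{-1}BT^{-1}\bigr)
\]
leaves the mixed term unchanged, and both bounds are equalities when \(A=B\). It is therefore enough to show that the other terms attain their extremum under this substitution at a pair of equal matrices. This strategy is not new. Audenaert's first proof of the block matrix form of \eqref{eq:upper} for \(1\le q\le2\) \cite{Audenaert2006} also fixes the mixed term and studies stationary points, using a fixed point argument in the Thompson metric. The substitution is the one that balances two Gramians in systems theory \cite{Moore}, and Helmke \cite{Helmke} obtained balanced realizations by minimizing the sum of their traces. The new step here is Lemma~\ref{lem:rigid}, which solves the stationarity equation using only the convexity of a scalar function.

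All matrices lie in \(M_n(\mathbb C)\). We write \(X>0\) for positive definite and \(X\ge0\) for positive semidefinite matrices.

\section{Preliminaries}\label{sec:prelim}

For \(f\in C^1(0,\infty)\) real valued and \(X,Y>0\), put
\[
 \Delta_f(X,Y)=\Tr f(X+Y)-\Tr f(X)-\Tr f(Y).
\]
Given \(A,B>0\), let \(C=(A^{1/2}BA^{1/2})^{1/2}\) and
\[
 \Omega=\{(X,Y):\ X,Y>0,\ XY\text{ and }AB\text{ have the same characteristic polynomial}\}.
\]
Since \(C^2\) is similar to \(AB\), the set \(\Omega\) contains both \((A,B)\) and \((C,C)\).

We use two standard facts. Along a smooth path \(Z_t>0\),
\begin{equation}\label{eq:derivative}
 \frac{d}{dt}\Tr f(Z_t)=\Tr\bigl(f'(Z_t)\dot Z_t\bigr).
\end{equation}
This follows from cyclicity of the trace for polynomials, and in general from uniform approximation of \(f'\) on compact intervals. Also, for \(\varphi\) convex, \(Z>0\) and a unit vector \(u\), the scalar Jensen inequality in an eigenbasis of \(Z\) gives
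\begin{equation}\label{eq:jensen}
 \langle u,\varphi(Z)u\rangle\ge\varphi(\langle u,Zu\rangle).
\end{equation}

\begin{lemma}\label{lem:min}
Suppose that, for some \(c>0\) and some real \(r\ne0\),
\[
 \Delta_f(X,Y)\ge c\,(\Tr X^r+\Tr Y^r)\qquad\text{for all }(X,Y)\in\Omega.
\]
Then \(\Delta_f\) attains a minimum on \(\Omega\).
\end{lemma}

\begin{proof}
On the subset of \(\Omega\) where \(\Delta_f\le\Delta_f(A,B)\), the \(2n\) eigenvalues of \(X^r\) and \(Y^r\) are bounded above. Their product is the constant \((\det AB)^r\), so they are also bounded away from zero. This subset is therefore compact, and \(\Delta_f\) is continuous on it.
\end{proof}

\section{A trace inequality for functions with convex derivative}\label{sec:key}

\begin{lemma}\label{lem:rigid}
Let \(g\) be strictly convex on \((0,\infty)\). If \(X,Y>0\) satisfy
\begin{equation}\label{eq:stationary}
 X\,g(X+Y)-g(X+Y)\,Y=X\,g(X)-Y\,g(Y),
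\end{equation}
then \(X=Y\).
\end{lemma}

\begin{proof}
Write the spectral decompositions as \(X=\sum_s sP_s\) and \(Y=\sum_s sQ_s\), where \(s\) runs over the union of the two spectra and zero projections are allowed. Suppose that \(X\ne Y\). Let \(a\) be the largest \(s\) with \(P_s\ne Q_s\), and put \(P=P_a\), \(Q=Q_a\).

Equation \eqref{eq:stationary} is linear in \(g\), and it holds identically for \(g(x)=1\) and \(g(x)=x\). After subtracting a supporting line at \(a\), we may thus assume that
\[
 g(a)=0,\qquad g(x)>0\quad(x\ne a).
\]
In particular \(G=g(X+Y)\ge0\).

Multiplying \eqref{eq:stationary} by \(P\) on the left and by \(Q_s\) on the right gives
\[
 (a-s)\,PGQ_s=-s\,g(s)\,PQ_s.
\]
For \(s>a\) we have \(PQ_s=P_aP_s=0\) by the choice of \(a\). Divide by \(a-s\), sum over \(s\ne a\), and take the trace:
\[
 \Tr\bigl(PG(I-Q)\bigr)=-\sum_{s<a}\frac{s\,g(s)}{a-s}\,\Tr(PQ_s)\le0.
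\]
Since \(\Tr(PQ_s)=\Tr\bigl((PQ_s)(PQ_s)^*\bigr)\), equality forces \(PQ_s=0\) for all \(s\ne a\), that is, \(P=PQ\).

Taking adjoints in \eqref{eq:stationary} and changing sign interchanges \(X\) and \(Y\). Hence also \(\Tr(QG(I-P))\le0\), with equality only if \(Q=QP\). The two equalities together would give \(P=PQ=(QP)^*=Q\), so at least one inequality is strict. Adding them, we obtain
\[
 0>\Tr\bigl(G(I-Q)P\bigr)+\Tr\bigl(G(I-P)Q\bigr)=\Tr\bigl(G(P-Q)^2\bigr)\ge0,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:key}
Let \(f'\) be strictly convex. Then every minimizer \((X,Y)\) of \(\Delta_f\) on \(\Omega\) has \(X=Y\). Consequently, if a minimizer exists, then
\begin{equation}\label{eq:general}
 \Delta_f(A,B)\ge\Tr f(2C)-2\Tr f(C).
\end{equation}
\end{theorem}

\begin{proof}
Put \(g=f'\) and \(G=g(X+Y)\). For \(K\in M_n(\mathbb C)\) and small real \(t\), set
\[
 T=I+tK,\qquad X_t=TXT^*,\qquad Y_t=(T^*)^{-1}YT^{-1}.
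\]
Then \(X_tY_t=TXYT^{-1}\), so \((X_t,Y_t)\in\Omega\). At \(t=0\) we have \(\dot X_t=KX+XK^*\) and \(\dot Y_t=-(K^*Y+YK)\). Minimality and \eqref{eq:derivative} give
\[
 0=\frac{d}{dt}\Big|_{t=0}\Delta_f(X_t,Y_t)
 =2\operatorname{Re}\Tr\Bigl(K\bigl[X(G-g(X))-(G-g(Y))Y\bigr]\Bigr).
\]
As \(K\) is arbitrary, the matrix in square brackets vanishes. This is \eqref{eq:stationary}, so \(X=Y\) by Lemma~\ref{lem:rigid}.

Now \((X,X)\in\Omega\) means that \(X\) has the same eigenvalues as \(C\). Therefore
\[
 \Delta_f(A,B)\ge\Delta_f(X,X)=\Tr f(2C)-2\Tr f(C).\qedhere
\]
\end{proof}

\section{The negative exponent range}\label{sec:negative}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
For \(q<0\) take \(f(x)=-x^q\). Its derivative \(|q|x^{q-1}\) is strictly convex. By the min-max principle, the ordered eigenvalues of \(X+Y\) dominate those of \(X\) and those of \(Y\). Thus \(\Tr(X+Y)^q\) is at most each of \(\Tr X^q\) and \(\Tr Y^q\), and
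\[
 \Delta_f(X,Y)\ge\tfrac12(\Tr X^q+\Tr Y^q).
\]
Lemma~\ref{lem:min} provides a minimizer, and Theorem~\ref{thm:key} gives \eqref{eq:general}. For this \(f\), that is \eqref{eq:upper}.
\end{proof}

\section{The positive exponent range}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
For \(q=2\) the two sides of \eqref{eq:lower} coincide. Let \(q>2\), so that \(f(x)=x^q\) has a strictly convex derivative. By continuity we may assume \(A,B>0\).

Let \(c>0\) be the least eigenvalue of \(AB\), and let \((X,Y)\in\Omega\). If \(u\) is a unit vector with \(Xu=su\), then
\[
 s\langle u,Yu\rangle=\langle u,X^{1/2}YX^{1/2}u\rangle\ge c.
\]
Together with \eqref{eq:jensen}, this yields
\[
 \langle u,X(X+Y)^{q-1}u\rangle
 \ge s\bigl(s+\langle u,Yu\rangle\bigr)^{q-1}
 \ge s^{q-1}\bigl(s+\langle u,Yu\rangle\bigr)
 \ge s^q+c\,s^{q-2}.
\]
Sum over an orthonormal eigenbasis of \(X\), and add the same estimate with \(X\) and \(Y\) interchanged. The result is
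\begin{equation}\label{eq:growth}
 \Tr(X+Y)^q-\Tr X^q-\Tr Y^q\ge c\,(\Tr X^{q-2}+\Tr Y^{q-2}).
\end{equation}
Lemma~\ref{lem:min} and Theorem~\ref{thm:key} now give \eqref{eq:general}, which for this \(f\) is \eqref{eq:lower}.
\end{proof}

\section{Equality and sharpness}\label{sec:equality}

The next statement was proved for \(q<0\) in \cite{LZ}. Here it follows at once in both ranges.

\begin{proposition}
Suppose that \(A,B>0\), and that \(q<0\) or \(q>2\). The corresponding bound in Theorem~\ref{thm:main} is an equality precisely when \(A=B\).
\end{proposition}

\begin{proof}
If \(A=B\), both sides equal \(2^q\Tr A^q\). Conversely, take \(f\) as in Section~\ref{sec:negative} or Section~\ref{sec:positive}. We showed that the right side of \eqref{eq:general} is the minimum of \(\Delta_f\) on \(\Omega\). Equality thus makes \((A,B)\) a minimizer, and Theorem~\ref{thm:key} gives \(A=B\).
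\end{proof}

The case \(A=B\) also shows that the constant \(2^q-2\) cannot be improved in either bound.

\section{The remaining exponents}\label{sec:extension}

A perturbation removes both the strictness and the existence assumption from Theorem~\ref{thm:key}.

\begin{proposition}\label{prop:general}
Inequality \eqref{eq:general} holds for all \(A,B>0\) and every \(f\in C^1(0,\infty)\) whose derivative is convex.
\end{proposition}

\begin{proof}
Both sides of \eqref{eq:general} are linear in \(f\), and they agree for \(f(x)=1,x,x^2\). Choose \(m>0\) below all eigenvalues of \(A\), \(B\) and \(C\). After subtracting a quadratic polynomial, we may assume that \(f(m)=f'(m)=0\) and \(f'\ge0\). Redefining \(f\) to be zero on \((0,m]\) changes neither side. Now \(f'\) is convex and nondecreasing, and hence so is
\[
 \varphi(x)=\frac{f(x)}{x}=\int_0^1f'(tx)\,dt.
\]
For \(X,Y>0\), applying \eqref{eq:jensen} in an eigenbasis of \(X\) gives \(\Tr(X\varphi(X+Y))\ge\Tr f(X)\). Adding the analogous bound for \(Y\) shows that \(\Delta_f(X,Y)\ge0\).

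For \(\varepsilon>0\), the function \(f_\varepsilon(x)=f(x)+\varepsilon x^3\) has a strictly convex derivative. By \eqref{eq:growth} with \(q=3\), we have \(\Delta_{f_\varepsilon}(X,Y)\ge\varepsilon c\,(\Tr X+\Tr Y)\) on \(\Omega\). Lemma~\ref{lem:min} and Theorem~\ref{thm:key} give \eqref{eq:general} for \(f_\varepsilon\), and we let \(\varepsilon\downarrow0\).
\end{proof}

The choices \(f(x)=x^q\) for \(0<q\le1\) and \(f(x)=-x^q\) for \(1\le q\le2\) recover Audenaert's bounds in these two ranges. For scalars, and for functions of completely monotone or Bernstein type, \eqref{eq:general} appears in \cite{Audenaert2012}.

\section{Conclusion}

Both parts of Theorem~\ref{thm:main} come from one fact: when the spectrum of \(AB\) is fixed and \(f'\) is strictly convex, \(\Delta_f\) can be stationary only at a pair of equal matrices. The exponents \(-2\) and \(3\) play no role. The direction of the inequality is decided by the sign of the third derivative of \(x^q\), that is, by the sign of \(q(q-1)(q-2)\).

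\end{document}
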